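# Mutual Rényi information for two distant regions of given volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the leading term of the mutual Rényi information of two distant regions for a free massless scalar in $d+1\ge3$ dimensions. The regions may have any shape and any number of components. For every integer $n\ge2$ we prove that, at fixed volumes, this term is smallest for two round balls and only for them. For the von Neumann mutual information the same statement is false: we compute the second shape variation exactly and find that the ball is a saddle point in every dimension.

## 1 Introduction

The correlations between two parts of a quantum field can be measured by the entropies of reduced density matrices. For a region $A$ with density matrix $\hat\rho_A$ one has $S^{(n)}_A=(1-n)^{-1}\ln{\rm tr}\,\hat\rho_A^{\,n}$, and for disjoint regions the combination
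$$I^{(n)}(A,B)=S_A^{(n)}+S_B^{(n)}-S^{(n)}_{A\cup B}\tag{1.1}$$
is independent of the cutoff. Its limit $n\to1$ is the mutual information.

Take a free massless scalar on $\mathbb R^{d+1}$, $d\ge2$, with points $X=(x,\tau)$ and propagator $G_0(X)=|X|^{1-d}$. For bounded $A,B\subset\mathbb R^d$ at large separation $r$, Cardy [1, eq. (8)] found
$$I^{(n)}(A,B)\sim\frac{K_n(A,B)}{r^{2(d-1)}},\qquad K_n(A,B)=\frac{{\rm tr}\,N^AN^B}{2(n-1)}.\tag{1.2}$$
The $n\times n$ matrix $N^A$ is computed on $n$ copies of $\mathbb R^{d+1}$ sewn cyclically along $A$:
$$N^A_{jj'}=\lim_{X\to\infty}|X|^{2(d-1)}\big[\langle\phi_j(X)\phi_{j'}(X')\rangle-\delta_{jj'}G_0(X-X')\big]_{X'=X}.\tag{1.3}$$
He evaluated $K_n$ for balls and showed that $K_2=\frac12C_AC_B$, where $C_A$ is the electrostatic capacity of the flat plate $A$. Schnitzer [2] considered compound systems made of two balls in contact. He proposed that $K_n$ has a universal form proportional to $C_AC_B$, with a coefficient that depends on the system.

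The expansion for balls has since been developed much further [3]. For general shapes, Maghrebi [4] related $I^{(2)}$ to a Casimir problem, and Shiba [5] gave an operator formula for $K_n$ at all $n$. Casini, Testé and Torroba [6] expressed $K_1$ through modular flow and evaluated it for boundaries on a light cone. Rectangles have been studied on the lattice [7]. Chen and Wang [8] computed the first shape variation and showed that the sphere is an extremum. To our knowledge, it has not been determined whether that extremum is a minimum.

We answer this question for all integers $n\geq1$. Let $A^*$ be the ball with the same volume as $A$, and put
$$h=\frac{d-1}2,\qquad c_a=\frac{2^{d-1}}{(d-1)!}\,\frac{\Gamma(h+a)\,\Gamma(h+1-a)}{\Gamma(a)\,\Gamma(1-a)}.\tag{1.4}$$

**Theorem 1.** *For every $d\ge2$, every integer $n\ge2$ and all bounded regions $A,B$,*
$$K_n(A,B)\ \ge\ K_n(A^*,B^*)=\frac{(R_{A^*}R_{B^*})^{d-1}}{2(n-1)}\sum_{k=1}^{n-1}c_{k/n}^2,\tag{1.5}$$
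*where $R$ denotes the radius. Equality holds only if $A$ and $B$ are balls, up to sets of zero volume.*

For $n=2$ this follows from Cardy's formula and the classical inequality for the capacity of a plate [9]. The cases $n\ge3$ are new.

**Theorem 2.** *Let $B$ be a ball and $A_\epsilon=\{|x|<1+\epsilon Y(x/|x|)\}$, where $Y$ is a real spherical harmonic of degree $\ell\ge2$ with mean square $1$. Then*
$$\frac{K_1(A_\epsilon,B)}{K_1(A^*_\epsilon,B)}=1+hM_\ell\,\epsilon^2+o(\epsilon^2),\tag{1.6}$$
$$M_\ell=\frac{\Gamma(2d)}{2\pi\,\Gamma(d)^4}\int_{-\infty}^\infty\big|\Gamma(\tfrac d2+is)\big|^4\,\frac{(\frac d2+is)_\ell}{(\frac d2-is)_{\ell-1}}\,ds-\frac d2,\tag{1.7}$$
*where $(z)_\ell=\Gamma(z+\ell)/\Gamma(z)$. For every $d\ge2$ one has $M_2>0$, while $M_\ell\to-d/2$ as $\ell\to\infty$. Hence the ball is a saddle point at fixed volume.*

The physical input is (1.2) and its continuation in $n$, as in [1,5]. Section 2 reduces $K_n$ to a variational problem for a single region. Section 3 proves Theorem 1 and applies it to compound systems, where it turns out that the explicit formula of [2] needs correction. Section 4 proves Theorem 2, and section 5 concludes.

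## 2 A single region

### 2.1 Capacity

Let $\kappa=(d-1)|S^d|$, so that $-\Delta G_0=\kappa\,\delta$. For $0<a<1$ define the *twisted capacity*
$$C_a(A)=\min\frac1\kappa\int|\nabla\Phi|^2\,d^{d+1}X.\tag{2.1}$$
Here $\Phi$ is complex, tends to $1$ at infinity, and has no jump except $\Phi(x,0_+)=e^{2\pi ia}\Phi(x,0_-)$ for $x\in A$. Complex conjugation gives $C_{1-a}=C_a$.

The minimizer is unique, so it satisfies $\Phi(x,-\tau)=\overline{\Phi(x,\tau)}$. At $\tau=0_+$ it is therefore real off $A$ and a real multiple of $e^{i\pi a}$ on $A$. For $\tau>0$ write
$$\Phi=1-w+iv,\qquad\gamma=\cot\pi a,\qquad f=w+\gamma v .$$
The boundary conditions become
$$f=1\ \text{ on }A,\qquad v=0\ \text{ off }A.\tag{2.2}$$

Let $G$ be convolution with $|x|^{1-d}$ on $\mathbb R^d$. For a function $u$ on $\mathbb R^d$, extended harmonically to $\tau>0$, set
$$\mathcal E(u)=\frac2\kappa\int_{\tau>0}|\nabla u|^2=\langle u,G^{-1}u\rangle=\alpha_d\iint\frac{(u(x)-u(y))^2}{|x-y|^{d+1}}\,dx\,dy,\tag{2.3}$$
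with $\alpha_d>0$. This is the squared norm of the Sobolev space $\mathcal H=\dot H^{1/2}(\mathbb R^d)$, and $\mathcal E(\cdot,\cdot)$ will denote the inner product. Then
$$C_a(A)=\min\{\mathcal E(w)+\mathcal E(v):\ (2.2)\text{ holds almost everywhere}\}.\tag{2.4}$$
We call such pairs *admissible* for $A$. Equation (2.4) defines $C_a$ for every measurable set of finite volume $|A|$, with $C_a=\infty$ if no pair is admissible. At $a=\frac12$ it is the ordinary capacity $C_A$.

Let $\mathcal H_A$ be the subspace of functions vanishing off $A$, and $\Pi_A$ the orthogonal projection onto it. Let $\Pi=1-\Pi_{A^c}$, and let $e$ be the equilibrium potential of $A$. The constraint in (2.4) can be written $\Pi(w+\gamma\Pi_Av)=e$. Its solution of least norm has squared norm $\mathcal E\big(e,(1+\gamma^2\Pi\Pi_A\Pi)^{-1}e\big)$. By the spectral theorem,
$$C_a(A)=\int_{[0,1]}\frac{d\omega_A(\lambda)}{1+\lambda\cot^2\pi a},\tag{2.5}$$
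where $\omega_A$ is a positive measure of mass $C_A$. Thus $C_a$ is analytic in the strip $0<{\rm Re}\,a<1$, and for real $a$ and $s$
$$C_A\sin^2\pi a\ \le\ C_a(A)\ \le\ C_A\ \le\ C_{1/2+is}(A).\tag{2.6}$$

### 2.2 Green's function

A discrete Fourier transform in the replica index gives decoupled fields with the jump of (2.1), where $a=k/n$ [10]. By Green's identity, the minimizer in (2.1) behaves at infinity as
$$\Phi=1-C_a|X|^{1-d}+O(|X|^{-d}).\tag{2.7}$$
A unit charge at a distant point $X'$ produces the nearly constant potential $|X'|^{1-d}$ around $A$. The twisted Green's function therefore differs from $G_0$ by $-C_a|X|^{1-d}|X'|^{1-d}$ at leading order. The eigenvalues of $N^A$ are $0$ and $-C_{k/n}(A)$, so
$$K_n(A,B)=\frac1{2(n-1)}\sum_{k=1}^{n-1}C_{k/n}(A)\,C_{k/n}(B).\tag{2.8}$$

To continue in $n$, insert (2.5) and separate the product by partial fractions. With $\lambda=\tanh^2\eta$, the remaining sum is
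$$\sum_{k=1}^{n-1}\frac1{1+\lambda\cot^2(\pi k/n)}=n\cosh^2\!\eta\,(1-\tanh\eta\,\coth n\eta).$$
It vanishes at $n=1$, with derivative $\eta\coth\eta=\int_0^1du/(1-\lambda u^2)$. Setting $u=\tanh\pi s$ gives
$$K_1(A,B)=\frac\pi4\int_{-\infty}^\infty\frac{C_{1/2+is}(A)\,C_{1/2+is}(B)}{\cosh^2\pi s}\,ds.\tag{2.9}$$
Equations (2.5), (2.8) and (2.9) are not new. They are continuum forms of Shiba's formulas [5]; compare also [6]. What we exploit is the minimum principle (2.4).

### 2.3 Charge density

From here to the end of section 3 we take $0<a\le\frac12$, so that $\gamma\ge0$. A *charge on $A$* is an integrable function $\rho\ge0$ that vanishes off $A$ and has $\langle\rho,G\rho\rangle<\infty$. It satisfies $\mathcal E(G\rho,u)=\int\rho u$ for all $u\in\mathcal H$. Define
$$L_A[\rho]=2\int\rho-\langle\rho,G\rho\rangle+\min_{g\in\mathcal H_A}\Big[\mathcal E(g)-2\gamma\int\rho g\Big].\tag{2.10}$$
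The minimizing $g$ is unique. It is nonnegative, because $\mathcal E(|g|)\le\mathcal E(g)$.

**Lemma 1.** *Every charge on a measurable set $A$ satisfies $C_a(A)\ge L_A[\rho]$. If $A$ is bounded and open, with boundary of finite area, equality holds for a charge that is strictly positive in $A$.*

*Proof.* For an admissible pair, $\mathcal E(w)\ge2\int\rho w-\langle\rho,G\rho\rangle$, and $w=1-\gamma v$ on $A$. Adding $\mathcal E(v)$ gives the inequality.

For the equality, take the minimizer of (2.4). At $\tau=0_+$ write $\Phi=\psi$ off $A$ and $\Phi=e^{i\pi a}\psi$ on $A$, with $\psi$ real. Since $\cos\pi a\ge0$, replacing $\psi$ by $|\psi|$ increases neither $|\Phi(x)-\Phi(y)|$ nor $|\Phi(x)-1|$. By (2.3) and uniqueness, $\psi\ge0$. Off $A$ we have $\psi=1-f$, so $f\le1$ everywhere.

The Euler–Lagrange equations say that $G^{-1}w=0$ outside $\bar A$, and that
$$\mathcal E(v,g)=\gamma\,\mathcal E(w,g)\qquad(g\in\mathcal H_A).\tag{2.11}$$
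Inside $A$ this gives $G^{-1}f=(1+\gamma^2)G^{-1}w$. Hence
$$\rho(x):=G^{-1}w(x)=2\alpha_d\sin^2\!\pi a\int_{A^c}\frac{1-f(y)}{|x-y|^{d+1}}\,dy>0\qquad(x\in A).$$

The boundary $\partial A$ has codimension two in $\mathbb R^{d+1}$ and finite area, so it has zero capacity. Every test function $u\ge0$ is therefore a limit in $\mathcal H$, and almost everywhere, of functions $0\le u_j\le u$ that vanish near $\partial A$. Fatou's lemma shows that $\rho$ is integrable, and dominated convergence gives $\mathcal E(w,u)=\int_A\rho u$. Thus $w=G\rho$.

By (2.11) the minimum in (2.10) is attained at $g=v$. Therefore $L_A[\rho]=2\int\rho w-\mathcal E(w)+\mathcal E(v)=C_a(A)$. ∎

## 3 Mutual Rényi information: $n\ge2$

By (2.8), Theorem 1 follows from the next proposition and the value $C_a=c_a$ for the unit ball, which is derived in section 4.2.

**Proposition.** *If $0<|A|<\infty$, then $C_a(A)\ge C_a(A^*)$, with equality only for balls.*

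For $a=\frac12$ one replaces $w$ by its symmetric decreasing rearrangement. That argument does not extend to $a<\frac12$, because even for a ball $w=1-\gamma v$ is larger at the rim than at the center. Instead we show that an optimal set exists, that it is rotationally symmetric, and that it has no radial gaps.

Put $\theta=(d-1)/d$ and $\sigma=\inf C_a(A)/|A|^\theta$. The ratio is scale invariant. The Sobolev inequality $\|f\|^2_{2d/(d-1)}\le{\rm const}\cdot\mathcal E(f)$ shows that $\sigma>0$.

For a pair $U=(w,v)$ on the half space $\tau>0$, let $E(U)=\frac2\kappa\int|\nabla U|^2$. If its boundary values are admissible for $A$, then
$$E(U)\ge\sigma|A|^\theta.\tag{3.1}$$
Equality forces $U$ to be harmonic. We call $A$ *optimal* if equality is attained.

### 3.1 Existence of an optimal set

We use concentration compactness [11]. Take harmonic pairs $U_j$, admissible for sets $A_j$ with $|A_j|=1$, such that $E(U_j)\to\sigma$.

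First we show that the sets cannot spread out. By the Sobolev inequality, the functions $(f_j-\frac12)_+$ are bounded in $H^1$ of the half space. They equal $\frac12$ on $A_j$. Tile $\mathbb R^d$ by unit cubes $Q$ and apply the trace inequality on each $Q\times(0,1)$. Summing gives $\sum_Q|A_j\cap Q|^\theta\le{\rm const}$, and so
$$1=\sum_Q|A_j\cap Q|\le{\rm const}\cdot\max_Q|A_j\cap Q|^{1/d}.$$
After translations, one fixed cube contains a part of each $A_j$ whose volume is bounded below.

Pass to a subsequence along which $U_j\to U$ weakly, the boundary values converge in $L^2_{\rm loc}$, and $1_{A_j}\to\chi$ weak-$*$ in $L^\infty$. Then $V=\int\chi$ lies in $(0,1]$. The constraints pass to the limit as $(f-1)\chi=0$ and $v(1-\chi)=0$. So $U$ is admissible for $A=\{\chi>0\}$, and $|A|\ge V$.

Next we show that no volume escapes. By Hardy's inequality, the integrals of $|\nabla U_j|^2+|U_j|^2/|X|^2$ are bounded. Fix $R$ and an integer $N$, and consider the $N$ shells
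$$R'<|X|<3R',\qquad R'=R,\,3R,\,\dots,\,3^{N-1}R.$$
Along a subsequence, one of them contributes only $O(1/N)$ to these integrals.

Let the radial cutoff $\eta_1$ rise linearly from $0$ to $1$ on $[R',2R']$, and let $\eta_2$ do so on $[2R',3R']$. Replacing $(f_j,v_j)$ by $(\eta_1f_j,\eta_2v_j)$ gives a pair admissible for $A_j\cap\{|x|>2R'\}$. Its energy is at most the energy of $U_j$ in $|X|>3R'$, plus $O(1/N)$. The volume of this set has a limit that is at least $1-V$.

Apply (3.1) to this pair, and use lower semicontinuity of the energy in $|X|<R$. Letting $j$, then $N$, then $R$ tend to infinity gives
$$\sigma\ \ge\ E(U)+\sigma(1-V)^\theta\ \ge\ \sigma\big[V^\theta+(1-V)^\theta\big].$$
Since $\theta<1$ and $V>0$, this forces $V=1$. Then $E(U)\le\sigma\le\sigma|A|^\theta$, so $A$ is optimal.

### 3.2 The reflection map

Let $A$ be any optimal set, with pair $U$. Then $A=\{f=1\}$ up to a null set, since otherwise $U$ would be admissible for a larger set and would violate (3.1).

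We apply the reflection argument of Lopes [12]. Take a hyperplane in $\mathbb R^d$ that bisects the volume of $A$, and extend it in the $\tau$ direction. Reflecting either half of $U$ across it gives two pairs $U_\pm$, each admissible for a set of volume $|A|$.

Since $E(U_+)+E(U_-)=2E(U)$, both pairs attain equality in (3.1), and so both are harmonic in $\tau>0$. But $U_+$ agrees with $U$ on an open set, so $U_+=U$. Hence $U$ and $A$ are symmetric in every bisecting hyperplane.

Choose $d$ mutually orthogonal bisecting hyperplanes, and take their intersection as the origin. Then $A=-A$, so every hyperplane through the origin bisects $A$. It follows that $A$ is rotationally symmetric.

### 3.3 Concentric shells

Use as radial coordinate the volume $t$ of the ball of radius $|x|$. A rotationally symmetric set $A$ becomes a subset of $(0,\infty)$ of measure $V=|A|$, and $A^*$ becomes $(0,V)$. The increasing measure-preserving map from $A^*$ onto $A$ has the form
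$$t\mapsto t+\beta(t),$$
where $\beta\ge0$ is nondecreasing. It is a bijection up to null sets, and $\beta=0$ only if $A=A^*$. For a radial function $g$ on $A^*$, let $g^\beta$ be its image on $A$. Write $\mathcal R_m=(m^2-\Delta)^{-1}$ on $\mathbb R^d$, with $m>0$.

**Lemma 2.** *Let $g\ge0$ be radial and integrable on $A^*$, with $\langle g,\mathcal R_mg\rangle<\infty$. Then*
$$\langle g^\beta,\mathcal R_mg^\beta\rangle\le\langle g,\mathcal R_mg\rangle .$$
*The inequality is strict if $g>0$ on $A^*$ and $\beta\neq0$.*

*Proof.* On radial functions the quadratic form of $m^2-\Delta$ is
$$\mathcal Q(y)=\int_0^\infty\big(W(t)\,y'^2+m^2y^2\big)\,dt,$$
where $W$, the squared area of the sphere, is increasing. The Green's function is $y_1(t_<)\,y_2(t_>)$. Here $y_1$ is increasing with $y_1(0)=1$, and $y_2$ is positive and decreasing.

First consider a single step. Split a nonnegative source at some point into an inner part and an outer part $q$, and move $q$ outward by $\delta$, obtaining $q_\delta$. The self-energy of the inner part is unchanged. The cross term does not increase, because $y_2$ is decreasing.

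For the self-energy of the outer part, put $y=\mathcal R_mq_\delta$ and use $\tilde y(t)=y(t+\delta)$ as a trial function. Since $W$ is increasing,
$$\langle q,\mathcal R_mq\rangle\ \ge\ 2\int q\tilde y-\mathcal Q(\tilde y)\ \ge\ \langle q_\delta,\mathcal R_mq_\delta\rangle+m^2\int_0^\delta y^2\,dt.$$
On $(0,\delta)$ we have $y=y_1\int q_\delta y_2$, with $y_1\ge1$. So the step lowers the total energy by at least $m^2\delta\,(\int q_\delta y_2)^2$.

Now approximate $\beta$ from below by $\sum_{i=1}^{j2^j}2^{-j}\,1_{\{\beta\ge i2^{-j}\}}$. Each term is one such step, and the point $t$ never moves beyond $t+\beta(t)$. Add the losses and let $j\to\infty$. Fatou's lemma gives
$$\langle g,\mathcal R_mg\rangle-\langle g^\beta,\mathcal R_mg^\beta\rangle\ \ge\ m^2\int_0^\infty du\,\Big(\int_{\{\beta\ge u\}}g(t)\,y_2\big(t+\beta(t)\big)\,dt\Big)^2,$$
which proves both claims. ∎

Both quadratic forms in (2.10) are superpositions of these resolvents:
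$$G=\frac\kappa\pi\int_0^\infty\mathcal R_m\,dm,\qquad\mathcal E(g)=\frac4{\pi\kappa}\int_0^\infty\Big(\|g\|_2^2-m^2\langle g,\mathcal R_mg\rangle\Big)dm.\tag{3.2}$$

Suppose $\beta\ne0$, and let $\rho$ be the positive radial charge given by Lemma 1 for $A^*$. By Lemma 2 and (3.2),
$$\langle\rho^\beta,G\rho^\beta\rangle<\langle\rho,G\rho\rangle.$$
The minimizer in $L_A[\rho^\beta]$ is radial and nonnegative, and it lies in $L^1\cap L^2$ because $|A|$ is finite. Write it as $g^\beta$. Since $\|g\|_2=\|g^\beta\|_2$, Lemma 2 and (3.2) give $\mathcal E(g)\le\mathcal E(g^\beta)$. The integrals $\int\rho$ and $\int\rho g$ are unchanged by the map. Therefore
$$C_a(A)\ge L_A[\rho^\beta]>L_{A^*}[\rho]=C_a(A^*).$$

A rotationally symmetric set other than a ball is thus not optimal. With sections 3.1 and 3.2, this proves the Proposition and Theorem 1. ∎

### 3.4 Compound systems

Lemma 1 also gives an upper bound. Let $A=A_1\cup A_2$ be a disjoint union of regions as in that lemma, and split its optimal charge as $\rho_1+\rho_2$. The minimizers $g_i$ in $L_{A_i}[\rho_i]$ are nonnegative and satisfy $g_1g_2=0$, so $\mathcal E(g_1,g_2)\le0$ by (2.3). Also $\langle\rho_1,G\rho_2\rangle>0$. Using $g_1+g_2$ in (2.10), we get
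$$C_a(A)<L_{A_1}[\rho_1]+L_{A_2}[\rho_2]\le C_a(A_1)+C_a(A_2).$$

Let $A$ and $B$ each consist of $N\ge2$ non-overlapping balls of radius $R$, in any arrangement. Let $K_n^{\rm ball}$ be the coefficient for two single balls of that radius. For every integer $n\ge2$,
$$N^{2(d-1)/d}\,K_n^{\rm ball}<K_n(A,B)<N^2\,K_n^{\rm ball}.\tag{3.3}$$

For arbitrary shapes, (2.6) and (2.8) bound the coefficient in the form proposed in [2]:
$$\frac{3n}{16(n-1)}\le\frac{K_n(A,B)}{C_AC_B}\le\frac12\qquad(n\ge3).\tag{3.4}$$

The explicit formula of [2] for balls in contact is not compatible with these bounds. It uses the capacity $2R^{d-1}\sum_{l\ge1}(-1)^{l+1}l^{1-d}$ of two solid balls in $\mathbb R^{d+1}$, whereas the replicas are sewn along flat plates. For every $n\ge2$ it gives $K_n\ge2(\ln2)^2R^{2(d-1)}$. Since $c_a\le c_{1/2}\le2/\pi$, equation (3.3) requires $K_n<2(2/\pi)^2R^{2(d-1)}$, and $2/\pi<\ln2$.

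## 4 Mutual information: $n=1$

We compute the second variation of $C_a$ for real $a$ and then continue it to the line $a=\frac12+is$ in (2.9). The calculation is analogous to the perturbation of a circular crack front [13].

### 4.1 Moving the edge

Let $\partial A$ be smooth. Near it put $z=\delta_A(x)+i\tau$, where $\delta_A$ is the distance to $\partial A$, counted as positive outside $A$. The two lowest finite-energy modes with the required jump are $z^a$ and $\bar z^{1-a}$. We use the standard expansion of solutions of elliptic problems at a smooth edge [14], which here reads
$$\Phi=b\,z^a+b'\,\bar z^{1-a}+O(|z|).\tag{4.1}$$
The coefficients $b,b'$ are smooth functions on $\partial A$, real by the symmetry in $\tau$. The expansion may be differentiated in position and in the parameter of a smooth family of regions.

Move $\partial A$ with outward normal velocity $V_\perp$, and denote derivatives along the family by a dot. At fixed $X$,
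$$\dot\Phi=-V_\perp\big[ab\,z^{a-1}+(1-a)b'\,\bar z^{-a}\big]+O(1).\tag{4.2}$$
The current $\bar\Phi\nabla\dot\Phi-\dot\Phi\nabla\bar\Phi$ is conserved and has no jump. By (2.7), its flux at infinity is $\kappa\dot C_a$. On a thin tube around $\partial A$, only the terms in $bb'$ survive the angular integration. Equating the two fluxes gives
$$\dot C_a=\int_{\partial A}P\,V_\perp,\qquad P=\frac{8\pi}\kappa\,a(1-a)\,bb'.\tag{4.3}$$

### 4.2 The ball

For the unit ball put $\zeta=\frac12(|X|^2-1)+i\tau$, which is real and negative exactly on the cut. For $-1<\nu<0$ and a spherical harmonic $Y$ of degree $\ell$, define
$$\Psi_\nu[Y]=\frac1{\lambda_\ell(\nu)}\int_{S^{d-1}}\frac{\zeta^\nu\,Y(\Omega')\,d\Omega'}{|X-\Omega'|^{2(h+\nu)}},\qquad
\lambda_\ell(\nu)=\frac{\pi^h\,\Gamma(-\nu)\,\Gamma(\ell+h+\nu)}{4^{\nu}\,\Gamma(h+\nu)\,\Gamma(\ell+h-\nu)}.\tag{4.4}$$
We will take $\nu=a-1$ and $\nu=-a$. For $d=2$ we exclude $a=\frac12$, where $\lambda_\ell$ can vanish, and recover that value by analyticity.

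Under the inversion $X'=(X-\Omega')/|X-\Omega'|^2$, the kernel in (4.4) is the Kelvin transform of $(\frac12+\Omega'\cdot x'+i\tau')^\nu$. Hence $\Psi_\nu$ is harmonic. Both $\Psi_{a-1}$ and $\overline{\Psi_{-a}}$ have the jump of (2.1).

To find the behavior at the edge, put $\Omega=x/|x|$, so that $|X-\Omega'|^2=|z|^2+|x|\,|\Omega-\Omega'|^2$. For small $u$,
$$\int\frac{Y(\Omega')\,d\Omega'}{(u+|\Omega-\Omega'|^2)^{h+\nu}}=Y(\Omega)\Big[\lambda_\ell(\nu)+\frac{\pi^h\Gamma(\nu)}{\Gamma(h+\nu)}\,u^{-\nu}+O(u)\Big].$$
The first term is the Funk–Hecke eigenvalue. The second is the subtracted integral over the tangent plane at $\Omega$. Consequently
$$\Psi_\nu[Y]=Y\big[z^\nu(1+e_\nu)+\Lambda_\ell(\nu)\,\bar z^{-\nu}\big]+O(|z|),\qquad
\Lambda_\ell(\nu)=4^\nu\,\frac{\Gamma(\nu)\,\Gamma(\ell+h-\nu)}{\Gamma(-\nu)\,\Gamma(\ell+h+\nu)},\tag{4.5}$$
where $e_\nu$ is linear in $z,\bar z$ and independent of $\ell$. At infinity,
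$$\Psi_\nu[1]\simeq\pi^{-h}|S^{d-1}|\,F(\nu)\,|X|^{1-d},\qquad F(\nu)=2^\nu\,\frac{\Gamma(h-\nu)}{\Gamma(-\nu)}.\tag{4.6}$$

A bounded harmonic function with the jump of (2.1) that vanishes at infinity is zero, because its modulus is subharmonic. A decaying solution is therefore fixed by its singular terms. This gives
$$\partial_\tau\Phi=i\,ab\,\Psi_{a-1}[1]-i(1-a)b'\,\overline{\Psi_{-a}[1]},\tag{4.7}$$
and, for the deformation $V_\perp=Y$,
$$\dot\Phi=-ab\,\Psi_{a-1}[Y]-(1-a)b'\,\overline{\Psi_{-a}[Y]}.\tag{4.8}$$

By (2.7), the left side of (4.7) has no $|X|^{1-d}$ term. For $Y=1$ the deformation is a dilation, so $\dot C_a=2hC_a$. With (4.6), these two facts imply
$$ab\,F(a-1)=(1-a)\,b'F(-a)=\frac{h\pi^hC_a}{|S^{d-1}|}.\tag{4.9}$$
Insert this in (4.3), which for a dilation reads $2hC_a=P|S^{d-1}|$. The result is
$$C_a=\frac{|S^d|\,|S^{d-1}|}{2\pi^d}\,F(a-1)\,F(-a)=c_a,$$
with $c_a$ as in (1.4). This is equivalent to the known one-point function near a monodromy defect [15]. For $d=3$ it is $2a(1-a)$, and (2.8) reproduces Cardy's coefficient $(n^4-1)/[15n^3(n-1)]$.

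### 4.3 Second variation

Follow the edge as it moves. By (4.1),
$$\dot\Phi+Y\,\partial_{|x|}\Phi=\dot b\,z^a+\dot b'\,\bar z^{1-a}+O(|z|).$$
Insert (4.8) and (4.5). Apart from the overall factor $Y$, the only dependence on $\ell$ is through $\Lambda_\ell$. Therefore $\dot P/P=\dot b/b+\dot b'/b'=\mu_\ell Y$, where
$$\mu_\ell=-(1-a)\frac{b'}b\,\Lambda_\ell(-a)-a\,\frac b{b'}\,\Lambda_\ell(a-1)+\text{const},$$
and the constant is independent of $\ell$. It is fixed by $\mu_1=0$, since $\ell=1$ is a translation. Taking $b'/b$ from (4.9), we find
$$\mu_\ell(a)=\frac12\left[\frac{(h+a)_\ell}{(h+1-a)_{\ell-1}}+\frac{(h+1-a)_\ell}{(h+a)_{\ell-1}}-d\right].\tag{4.10}$$

Let $P_0=2hc_a/|S^{d-1}|$ be the value of $P$ on the unit ball. By (4.3),
$$\frac d{d\epsilon}\big[C_a(A_\epsilon)-P_0|A_\epsilon|\big]=\int_{\partial A_\epsilon}(P-P_0)V_\perp=2hc_a\mu_\ell\,\epsilon+O(\epsilon^2).$$
The volume changes only at order $\epsilon^2$, so $C_a(A_\epsilon^*)-P_0|A_\epsilon|$ is constant up to $O(\epsilon^4)$. Hence
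$$\frac{C_a(A_\epsilon)}{C_a(A_\epsilon^*)}=1+h\,\mu_\ell(a)\,\epsilon^2+O(\epsilon^3).\tag{4.11}$$

There are two checks. Formula (4.10) gives $\mu_0=-1$, as required by the scaling $P\propto1/R$; this was not imposed. It also gives $\mu_\ell(\frac12)=\ell-1$. For an elliptic plate with semiaxes $e^{\pm\delta}$ this yields the capacity $\frac2\pi(1+\frac14\delta^2+\dots)$. That agrees with the exact value, which is $\frac2\pi$ times the arithmetic–geometric mean of the semiaxes.

### 4.4 Continuation to $n=1$

To use (4.11) in (2.9) we need to control the remainder at large $s$. With $g=v/\sin\pi a$, the functional in (2.4) is
$$\mathcal E(f)-2\cos\pi a\;\mathcal E(f,g)+\mathcal E(g),\qquad f=1\text{ on }A,\quad g\in\mathcal H_A.\tag{4.12}$$
Extend it bilinearly to complex functions. When $|{\rm Re}\cos\pi a|<1$, the associated sesquilinear form has coercive real part. By the Lax–Milgram theorem there is a unique stationary point. The stationary value is analytic in $a$, so it equals (2.5).

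For $a=\frac12+is$ we have $\cos\pi a=-i\sinh\pi s$. Eliminating $g=\cos\pi a\,\Pi_Af$ gives
$$C_{1/2+is}(A)=\min_{f=1\text{ on }A}\big[\mathcal E(f)+\sinh^2\!\pi s\;\mathcal E(\Pi_Af)\big].\tag{4.13}$$
This increases with $A$. Comparison with balls of radii $1\pm O(\epsilon)$ shows that the ratio in (4.11) is $1+O(\epsilon)$, uniformly in $s$.

For a finer estimate, pull $A_\epsilon$ back to the ball by a map $x\mapsto x+\epsilon\xi(x)$, with $\xi$ smooth and compactly supported. The constraints become independent of $\epsilon$. The kernel in (2.3) acquires a factor that is analytic in $\epsilon$ and uniformly $1+O(\epsilon)$. So $C_a(A_\epsilon)$ is jointly analytic in $a$ and $\epsilon$, and (4.11) continues to $a=\frac12+is$.

On that line, (4.12) stays uniformly coercive for complex $|\epsilon|<\epsilon_0/\cosh\pi s$, with $\epsilon_0$ independent of $s$. The unperturbed stationary point has squared norm $c_{1/2+is}$, by (4.13). The stationary value is therefore $O(c_{1/2+is})$ on the whole disc. By Cauchy's estimate, the remainder in (4.11) is $O(|\epsilon|^3\cosh^3\pi s)$ on the disc of half that radius.

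Use this estimate where $\cosh\pi s\le|\epsilon|^{-2/3}$, and the uniform one elsewhere. Since $c_{1/2+is}$ and $\mu_\ell$ grow at most polynomially in $s$, each range contributes an error $O(|\epsilon|^{7/3})$ to (2.9), up to powers of $\ln|\epsilon|$.

Put $p=d/2$. By (1.4), the weight $c_{1/2+is}^2/\cosh^2\pi s$ is proportional to $|\Gamma(p+is)|^4$. Its normalization follows from Barnes' lemma,
$$\int_{-\infty}^\infty|\Gamma(p+is)\,\Gamma(q+is)|^2\,ds=2\pi\,\frac{\Gamma(2p)\,\Gamma(2q)\,\Gamma(p+q)^2}{\Gamma(2p+2q)}.\tag{4.14}$$
Writing $\langle\cdot\rangle$ for the average with this weight, we obtain (1.6) with $M_\ell=\langle\mu_\ell(\frac12+is)\rangle$. This is (1.7).

### 4.5 The signs

For $\ell=2$, equation (4.10) becomes
$$\mu_2(\tfrac12+is)=\frac{2p^2(2p+1)}{p^2+s^2}-(4p+1).$$
Equation (4.14) with $q=p+1$ gives $\langle p^2+s^2\rangle=2p^2(2p+1)/(4p+1)$. Jensen's inequality, which is strict here, then gives $M_2>0$.

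For large $\ell$, note that $M_\ell+p$ is a fixed multiple of
$$\int_{{\rm Re}\,y=0}\Gamma(p+y)\,\Gamma(p-y)^3\,\frac{\Gamma(\ell+p+y)}{\Gamma(\ell+p-1-y)}\,dy.$$
Since $p\ge1$, the contour can be moved to ${\rm Re}\,y=-\frac34$. There Euler's beta integral bounds the modulus of the last ratio by
$$\frac{\Gamma(\ell+p-\frac34)}{\Gamma(\ell+p-\frac14)}=O(\ell^{-1/2}).$$
The other factors are integrable and independent of $\ell$. Hence $M_\ell\to-d/2$, which completes the proof of Theorem 2. ∎

In low dimensions the instability appears at small $\ell$. Partial fractions reduce (1.7) to the function $J(y)=\langle(y-is)^{-1}\rangle$. The weight is proportional to $s^2/\sinh^2\pi s$ for $d=2$, and to $(s^2+\frac14)^2/\cosh^2\pi s$ for $d=3$. The Binet integrals for the trigamma function $\psi'$ give
$$J(y)=\begin{cases}6y^2\psi'(y)-6y-3,&d=2,\\[3pt]\frac{15}2\big[(y^2-\frac14)^2\,\psi'(y+\frac12)-y^3+\frac7{12}y\big],&d=3.\end{cases}$$
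For $d=2$ we find
$$M_5=24+120J(1)-1260J(2)+3360J(3)-2520J(4)=148044-15000\pi^2\approx-0.066,$$
and for $d=3$
$$M_4=-21+180J(\tfrac32)-840J(\tfrac52)+840J(\tfrac72)=114300\pi^2-1128096\approx-0.217.$$
So a disk with a small fivefold ripple shares less information with a distant disk than a round disk of the same area does.

## 5 Conclusions

For a free scalar and every integer $n\ge2$, the leading mutual Rényi information obeys the sharp bound (1.5). It depends only on the two volumes and holds for every shape, connected or not. For compound systems of equal balls it leads to the two-sided estimate (3.3). We have not found the exact coefficient for balls in contact.

The bound does not survive the replica limit. At $n=1$ there are smooth convex regions, arbitrarily close to a ball, whose coefficient is smaller than that of the ball of equal volume. This differs from the universal term in the entropy of a single region, for which the sphere is a local extremum in general and a global one in $2+1$ dimensions [16].

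A weaker bound remains at $n=1$. Equations (2.6), (2.9) and (1.5) give $K_1(A,B)\ge K_2(A,B)\ge K_2(A^*,B^*)$. The last quantity is $6/\pi^2$ times $K_1(A^*,B^*)$ for $d=2$, and $15/32$ times it for $d=3$. The best constant at $n=1$, the range of real $n$ for which the ball is optimal, and the extension to interacting theories remain open.
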